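# The Smale orders of structurally stable surface diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iakovoglou characterised the Smale orders of structurally stable surface diffeomorphisms whose attractors and repellers are periodic orbits, and left the general case open. We solve the general case for orientation-preserving diffeomorphisms. We also prescribe which basic sets are periodic orbits, so the Morse–Smale case is included. The criterion is combinatorial and decidable, and the realisation problem is NP-hard. Finally, we give a six-element order that no structurally stable diffeomorphism of a closed 3-manifold realises.

## 1. Introduction

Surfaces are closed and oriented, but not necessarily connected. Their diffeomorphisms preserve orientation, as in [I, §§2.2, 5]. *Stable* means $C^1$ structurally stable. By the theorems of Robbin, Robinson and Mañé, this is equivalent to Axiom A with strong transversality.

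The *Smale order* on the basic sets is given by $p\ge q$ if $W^u(p)\cap W^s(q)\neq\emptyset$. A basic set is *trivial* if it is a periodic orbit.

### Previous results

Smale [S, Problem 6.6] asked which orders occur. Every finite poset is realised by an $\Omega$-stable surface diffeomorphism [I, Theorem 1.1]; see also [BGP]. For stable surface diffeomorphisms there are classifications up to conjugacy [BL, GPS]. The best result we know on which orders occur is the following.

**Theorem** (Iakovoglou [I, Theorem 1.3]). *A finite poset without isolated elements is realised by a stable surface diffeomorphism with trivial attractors and repellers if and only if it satisfies the connectivity condition: for every maximal or minimal $p$, the other elements comparable with $p$ form a connected poset.*

Iakovoglou found obstructions when non-trivial attractors are allowed and in the Morse–Smale case, and left both cases open. He also asked [I, §6.4] whether gradient-like realisability can be tested in subexponential time (Question 2), and whether every order is realised by a stable diffeomorphism of a closed 3-manifold (Question 4).

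### New results

Let $P$ be a finite poset and $N\subset P$. The pair $(P,N)$ is *realisable* if some stable surface diffeomorphism has Smale order $P$, with $N$ as its set of non-trivial basic sets. Isolated elements correspond to Anosov components. They must lie in $N$ and can be added freely, so we assume there are none.

An element is *extremal* if it is maximal or minimal, and *middle* otherwise. We write $p\gtrdot q$ if $p$ covers $q$.

A *diagram* over $P$ is a finite, possibly empty, set $D$ of *darts*, with permutations $\sigma,\tau$ and maps $a,r,b:D\to P$. These maps take maximal, middle and minimal values respectively, and satisfy
$$a>r>b,\qquad a\sigma=a,\qquad b\tau=b,\qquad r\sigma^{-1}=r\tau^{-1}=:l .$$
Thus $a$ labels the cycles of $\sigma$, $b$ those of $\tau$, and $r$ those of $\kappa=\tau^{-1}\sigma$. It follows that $a>l>b$.

For $w\in\{\sigma,\tau\}$, the *$w$-link* at $e$ goes from $e$ to $we$ and has label $r(e)$. A directed walk of links is *admissible* if the label of every $\tau$-link is strictly greater than the label of every later $\sigma$-link.

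A *gallery from $p$ to $q$* is an admissible walk that begins with a $\tau$-link labelled $p$ and ends with a $\sigma$-link labelled $q$. The links of a shortest gallery start at distinct darts, since otherwise we could delete a loop.

**Theorem A.** *The pair $(P,N)$ is realisable if and only if the following hold.*

- **(C1)** *An extremal element of $N$ is comparable with no other element of $N$, and lies in no chain of four elements.*
- **(C2)** *If a maximal element covers a minimal one, then each of the two that is outside $N$ is comparable with no third element.*
- **(C3)** *There is a diagram over $P$ such that:*
  - **(D1)** *each element outside $N$ labels at most one cycle, which has length at most $2$ if the element is middle;*
  - **(D2)** *each cover between an extremal and a middle element is contained in $\{a(e),r(e),b(e)\}$ for some dart $e$;*
  - **(D3)** *for each cover $p\gtrdot q$ of middle elements there is a gallery from $p$ to $q$.*

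*The realisation can be chosen $C^\infty$, with all trivial basic sets of period at most $2$.*

Letting $N$ vary gives all Smale orders of stable surface diffeomorphisms. Taking $N=\emptyset$ gives those of Morse–Smale diffeomorphisms.

The next theorem shows that the criterion is effective. It also shows that no polynomial-time test, such as the connectivity condition, can replace it unless $\mathrm P=\mathrm{NP}$.

**Theorem B.** *Let $n=|P|$.*

1. *If (C3) holds, it holds for a diagram with at most $2^{2^{O(n^3)}}$ darts. Realisability is therefore decidable.*
2. *Deciding whether $P$ is the Smale order of a stable surface diffeomorphism is NP-hard.*
3. *For Morse–Smale diffeomorphisms, and for gradient-like ones, the problem is NP-complete. Under the exponential time hypothesis it has no $2^{o(n)}$ algorithm.*

**Theorem C.** *The six-element poset with relations $R>A,A_1,A_2$ and $R_1,R_2>A$ is not the Smale order of a stable diffeomorphism of any closed 3-manifold.*

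Theorem B(3) answers Question 2 in the oriented setting, under the stated hypothesis. Theorem C, a short consequence of Brown's classification of attractors, answers Question 4. We do not treat non-orientable surfaces or orientation-reversing surface maps.

### Recovering Iakovoglou's theorem

Suppose the connectivity condition holds, and let $N$ be the set of middle elements. Then (C1) and (C2) are immediate. Take one dart for each quadruple $(a,b,l,r)$ with $a$ maximal, $b$ minimal and $a>l,r>b$.

For fixed $a$, the arrows $l\to r$ form a connected symmetric digraph, and an Euler circuit defines $\sigma$. Define $\tau$ likewise for fixed $b$. This gives (D1) and (D2). A dart with $l=p$ and $r=q$ gives a gallery of two links, so (D3) holds.

Conversely, let $p\notin N$ be maximal and above a middle element. By (C2), (D1) and (D2), every element covered by $p$ occurs as a value of $r$ on one $\sigma$-cycle. Consecutive values $r(e),r(\sigma e)$ both exceed $b(\sigma e)$, so the elements below $p$ form a connected poset. Minimal elements are symmetric, and (C2) deals with the remaining extremal elements.

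**Credit for methods.** Darts formalise the translation bands of [BL, I]. The use of Euler circuits resembles [E]. Orbit tori are classical [L]. Lemma 8 is a form of the fitting construction of Smale and Shub–Sullivan [SS]. Derived-from-Anosov (DA) attractors are glued in a similar way in [I, BGP]. The main new step is the extraction of a diagram, with all its galleries, from an arbitrary stable diffeomorphism.

## 2. Necessity

Let $f$ realise $(P,N)$. Write $\alpha(z),\omega(z)\in P$ for the basic sets containing the limit sets of $z$.

We use the filtration theorem in the following form. For each down-set $Q\subset P$, the set $\{\alpha\in Q\}$ equals $\bigcap_{j\ge0} f^j(M)$ for a compact subsurface $M$ with $f(M)\subset\operatorname{int}M$. In particular it is compact and has finitely many components. The symmetric statement holds for $\omega$ and up-sets.

### 2.1. Conditions (C1) and (C2)

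We use two known results.

- If $R$ is a non-trivial repeller of a stable surface diffeomorphism and $R>p>q$, then $p$ is a periodic saddle and $q$ is a periodic sink ([BL, Theorem 2.3.4], as stated in [I, §6.2]).
- A diffeomorphism of a connected compact surface having a locally maximal hyperbolic set with non-empty interior is Anosov [F].

Applied to $f^{\pm1}$, the first result proves (C1), except that it does not exclude a non-trivial repeller $R$ covering a non-trivial attractor $A$.

In that case $R\cup A\cup(W^u(R)\cap W^s(A))$ equals $\{\alpha\le R\}\cap\{\omega\ge A\}$, so it is compact and locally maximal. It has interior, and it is hyperbolic by strong transversality. A power of $f$ is then Anosov, hence transitive, on a component meeting both $R$ and $A$. This is impossible.

For (C2), let a periodic source $p$ cover a minimal element $q$. In the connected space $(W^u(p)\setminus p)/f$, the set $\{\omega=q\}=\{\omega\ge q\}$ is open, closed and non-empty. So $q$ is the only element below $p$. Sinks are symmetric.

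### 2.2. Orbit tori

List the middle elements as $x_1,\dots,x_m$, with larger elements first. Let $U_k$ consist of the maximal elements and $x_1,\dots,x_k$. Put
$$V_k=\{\alpha\in U_k,\ \omega\notin U_k\},\qquad T_k=V_k/f\qquad(0\le k\le m).$$

By the filtration theorem, $T_k$ is a closed oriented surface. Each component of $V_k$ is non-compact, has finite genus, and is an infinite cyclic cover of a component of $T_k$. Hence the components of $T_k$ are tori.

Define $\eta:H_1(T_k)\to\mathbb Z$ by letting a loop $\gamma$ lift to a path from $z$ to $f^{\eta(\gamma)}(z)$. It is non-zero on every torus. Call a continuum in $T_k$ *essential* if each of its neighbourhoods contains a loop with $\eta\ne0$.

**Lemma 1.** *In $T_k$, every component of $\{\alpha\le p\}$ or of $\{\omega\ge p\}$ is essential.*

*Proof.* An inessential component of $\{\alpha\le p\}$ lifts to a compact component $K$ of $\{\alpha\le p\}\cap V_k$. Let $L$ be the component of the compact set $\{\alpha\le p\}$ containing $K$.

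There are finitely many such components, so $L$ is invariant under a power of $f$. Hence $L\not\subset V_k$. But a proper open subset of a continuum has no compact component, a contradiction. The other case is symmetric. ∎

At *step $k$* we have closed sets $X=\{\omega=x_k\}\subset T_{k-1}$ and $X'=\{\alpha=x_k\}\subset T_k$, with
$$W:=T_{k-1}\setminus X=T_k\setminus X' .$$
Tori contained in $W$ belong to both levels and are called *idle*. The others are *active*.

For every cover $p\gtrdot q$, fix a *witness* orbit $z_{pq}$ with $\alpha(z_{pq})=p$ and $\omega(z_{pq})=q$.

### 2.3. Decomposition into annuli

A *slope* on a torus is a primitive homology class with $\eta>0$. Distinct slopes have non-zero intersection number. Together with the orientation, a slope determines the left and right sides of every annulus with that core.

**Proposition 2.** *There are functions $\beta_k:T_k\to P$ and slopes on all the tori with the following properties. At each step $k$, idle tori keep their slopes. Each active torus of either level is a cyclic union of closed annuli of its slope, alternately called bands and gaps. The bands of $T_{k-1}$ are identified with those of $T_k$, preserving orientation and slope. Moreover:*

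**(a)** *$\alpha>\beta_k$ on $T_k$, and $\beta_m=\omega$.*

**(b)** *We have $\beta_{k-1}=x_k$ on the gaps of $T_{k-1}$, and $\beta_k<x_k$ on the gaps of $T_k$. On idle tori and interiors of bands, $\beta_{k-1}=\beta_k$.*

**(c)** *We have $\beta_k(z_{pq})=q$ whenever $z_{pq}\in T_k$. This witness lies in a gap of $T_k$ if $p=x_k$, and in a gap of $T_{k-1}$ if $q=x_k$. If it belongs to both levels, it lies in an idle torus or the interior of a band, and is identified with itself.*

**(d)** *If $x_k\notin N$, there are one or two bands. If there are two, the band following a given band on the right is different at the two levels.*

*Proof.* We use downward induction on $k$, with an additional hypothesis:

**(e)** each set $\{\beta_k\ge q\}$ is closed, and is a union of continua each containing a simple closed curve of the chosen slope.

On $T_m$, the function $\omega$ is locally constant, and any slopes will do. Suppose level $k$ is done, and put $x=x_k$. Copy the data on idle tori, and ignore those tori from now on.

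*Choosing bands.* The set
$$F=\{z\in T_{k-1}:\alpha(z)\not>x\}\ \cup\ \{z\in T_k:\beta_k(z)\not<x\}$$
is compact, and lies in $W$ by (a). By Lemma 1 and (e), it is a union of essential continua.

Take a compact subsurface of $W$ that is a neighbourhood of $F$ and whose components all meet $F$. Fill in the discs of $T_{k-1}$ bounded by its contractible boundary curves. These discs miss $X$ by Lemma 1. We obtain finitely many disjoint annuli in $W$, with $\eta\ne0$ on their cores, whose interiors cover $F$. These are our initial bands.

If $x$ is trivial, we make a more specific choice. The set $X$ consists of one or two essential circles, so $W$ consists of one or two open annuli. Take one large closed core annulus in each.

If there are two, the four ends of $W$ correspond to the four quadrants of the saddle. In $T_{k-1}$, ends are joined when their quadrants share a stable separatrix. In $T_k$, they are joined when their quadrants share an unstable one. This proves (d).

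*Aligning slopes.* Suppose the bands in a torus $T\subset T_k$ do not have the slope already chosen on $T$. We claim that
$$\beta_k<x\ \text{ on }T,\qquad \alpha(z)>\beta_k(z')\quad\text{for $z$ in a band of $T$ and $z'\in T$.}\tag{1}$$

Put $q=\beta_k(z')$. By (e), $\{\beta_k\ge q\}$ contains a curve $\gamma$ in $T$ of the chosen slope. This curve lies in no band, so it is not contained in $F$. Hence $q<x$.

This proves (1) when $\alpha(z)>x$. Otherwise, the component of $\{\alpha\le\alpha(z)\}\subset T_{k-1}$ through $z$ lies in $F$, hence in the band. It is essential, so it meets $\gamma$. Applying (a) at a common point gives $\alpha(z)>q$.

Now move the bands in $T$ by an orientation-preserving homeomorphism of $T$ that gives them the chosen slope and fixes the finitely many witnesses. Change their identification with the bands of $T_{k-1}$ accordingly.

*Adding bands.* Give each torus of $T_{k-1}$ the slope of its bands, or any slope if it has none. If an active torus at either level has no band, add one to it, and add a partner in an active torus of the other level.

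Choose these two annuli with the right slopes, disjoint from the previous bands and the witnesses. Identify them by any homeomorphism preserving orientation and slope. This operation is never needed when $x$ is trivial.

*Conclusion.* Define $\beta_{k-1}$ by (b). Property (a) follows from the induction hypothesis and (1) on the initial bands, and from the definition of $F$ elsewhere.

A witness $z_{pq}$ belonging to both levels lies in $F$, because $p>x>q$ is impossible. The other witnesses lie in $X$ or $X'$. This gives (c).

Finally, $\{\beta_{k-1}\ge q\}$ is the part of $\{\beta_k\ge q\}$ in the closed bands, together with all gaps if $q\le x$. So it is closed. A continuum from (e) through an interior point of a band either stays in that interior or contains a subcontinuum of the band joining the point to the boundary. In the second case $q<x$, and we add the adjacent gap. This proves (e). ∎

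### 2.4. From tori to circles

Lift each torus to the annular cover corresponding to its slope. This cover has a left end and a right end. All choices below are equivariant under deck transformations.

A *barrier* is a continuum separating the two ends. It is a *$q$-barrier* if $\beta_k\ge q$ on it. For a barrier $Y$, write $Y\preceq z$ if $z$ is not in the component of the complement of $Y$ containing the left end. In particular, $Y\preceq z$ when $z\in Y$.

By increasing induction on $k$, we associate to each torus an oriented circle with a non-empty finite set of labelled *red points*. The union of these circles is $C_k$. In the universal cover of a circle, the intervals between consecutive red points are called *cells*. They are linearly ordered.

We also construct a map $\nu$ from each annular cover to the cells of the corresponding line. It takes finitely many values on compact sets and satisfies:

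**(M)** every point $z$ is joined to the right end by a path on which $\nu\ge\nu(z)$.

Put $\nu(Y)=\max_Y\nu$. By (M), $\nu(z)\le\nu(Y)$ whenever $z$ is to the left of a barrier $Y$.

Finally, each point $z$ will have a *history* $\gamma(z)$. This is a sequence of rightward motions along the circles constructed so far, ending just after the left endpoint of $\nu(z)$.

*Level $0$.* The function $\alpha$ is constant on each torus. Identify the cover with $\mathbb R\times S^1$ and take the circle $\mathbb R/\mathbb Z$. Put an *auxiliary* red point at $0$, labelled by that constant. Set $\nu(t,\cdot)=(\lfloor t\rfloor,\lfloor t\rfloor+1)$. Histories are constant paths.

*Step $k$.* Nothing changes on idle tori. On active tori, primes will refer to level $k$.

For a lifted band $B$, let $G_-,G_+$ be the gaps on its left and right at level $k-1$, and let $G'_-,G'_+$ be those at level $k$. The sets
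$$B^\sharp=G'_-\cup\operatorname{int}B$$
partition the covers at level $k$.

By (M), $\nu(G_-)\le\nu(G_+)$. We can therefore choose a *cut* $c(G)\in\nu(G)$ for each gap of level $k-1$, strictly increasing from left to right. Put $I(B)=(c(G_-),c(G_+))$.

Cut the circles at these points. Reassemble the intervals $I(B)$ in the order of the bands at level $k$. Keep the old red points, and make each junction a new red point labelled $x_k$. Define
$$\nu'(z)=\begin{cases}I(B)\cap\nu(G_-),&z\in G'_-,\\ I(B)\cap\max\{\nu(z),\nu(G_-)\},&z\in\operatorname{int}B.\end{cases}$$
These are non-empty cells, since $\nu\le\nu(G_+)$ on $B$.

Property (M) persists. If $\nu'(z)$ is the first cell of $I(B)$, simply go to the right. Otherwise the old path from $z$ avoids $G_-$. Follow it to the right boundary of $B$, then continue to the right.

Histories are updated as follows.

- For $z\in G'_-$, start a new history that just crosses the red point at the left end of $I(B)$.
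- For $z\in G_-\cup\operatorname{int}B$ with $\nu(z)\le\nu(G_-)$, extend $\gamma(z)$ in $C_{k-1}$ until just after $c(G_-)$. If $z\in G_-$, its history stops there.
- Leave all other histories unchanged.

Once all steps are complete, carry each cut back to all earlier levels. Call the cuts of step $k$, and these copies of them, *blue points* labelled $x_k$. They occur in $C_0,\dots,C_{k-1}$.

We shall prove that histories are admissible. The tool is the following way of carrying barriers back one level.

**Lemma 3.** *Let $Y'$ be a $q$-barrier at level $k$ meeting $B^\sharp$. Let $Y$ be the union of $Y'\cap B$ with each gap $G_\pm$ for which $Y'$ meets $G'_\pm$. Then:*

1. *$Y$ is a $q$-barrier at level $k-1$.*
2. *If $Y'$ misses $G'_+$, then $\nu'(Y')=I(B)\cap\nu(Y)$. Otherwise $\nu(Y)=\nu(G_+)$.*
3. *If $z\in\operatorname{int}B$ and $Y'\preceq z$, then $Y\preceq z$.*

*Proof.* (1) Retract the cover onto $B$, sending its two sides to the boundary circles. The image of $Y'$ is connected, lies in $Y$, contains $Y'\cap B$, and meets each added gap. So $Y$ is connected. It either contains a gap or equals $Y'\subset\operatorname{int}B$, so it separates the ends. If a gap was added, then $q<x_k$ by (b). Hence $\beta_{k-1}\ge q$ on $Y$.

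(2) This follows from the definition of $\nu'$, since $\nu(G_-)\le\nu(Y)\le\nu(G_+)$ by (M).

(3) Suppose a path joins $z$ to the left end and avoids $Y$. Then $G_-$ was not added, so $Y'$ lies to the right of $G'_-$. The path cannot reach $G_+$, which is contained in $Y$ or lies to its right. So it reaches the left boundary of $B$ inside $B\setminus Y'$. This contradicts $Y'\preceq z$. ∎

**Lemma 4.** *At every level, a lifted blue point labelled $q$ lies in $\nu(Y)$ for some $q$-barrier $Y$. If the point lies in an interval $I(B)$ of the next step, we may take $Y\subset G_-\cup\operatorname{int}B$.*

*Proof.* Use downward induction; idle steps change nothing. For a cut $c(G)$, take $Y=G$. A blue point in $I(B)$ has a barrier $Y'$ at the next level with $\nu'(Y')\subset I(B)$. This barrier meets $B^\sharp$ and misses $G'_+$. Apply Lemma 3. ∎

**Lemma 5.** *Let $Y$ be a $q$-barrier with $Y\preceq z$ and $\nu(z)\le\nu(Y)$. Then every red point crossed by $\gamma(z)$, and every red point between $\nu(z)$ and $\nu(Y)$, has label greater than $q$.*

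*Proof.* At level $0$ this is (a). For the induction step, consider $Y'$ and $z$ in an active cover of level $k$. Let $B_0,\dots,B_s$ be the consecutive bands with $z\in B_0^\sharp$ and $\nu'(Y')\subset I(B_s)$.

Since $Y'$ is connected and $Y'\preceq z$, it meets every $B_i^\sharp$. It also meets the left gap of $B_i$ in two cases: when $i>0$, and when $i=0$ and $z$ lies in that gap.

In either case $q<x_k$. This deals with the new red point at the left end of $I(B_i)$, and with the new history if $z$ is in the gap. The barrier $Y$ given by Lemma 3 for $B_i$ contains $G_-$. Apply the induction hypothesis to $Y$ and any point of $G_-$. By Lemma 3(2), this deals with all red points of $I(B_i)$ preceding $\nu'(Y')$.

It remains to treat $B_0$ when $z\in\operatorname{int}B_0$. Lemma 3 gives a $q$-barrier $Y\preceq z$ with $\nu(Y)\ge\max\{\nu(z),\nu(G_-)\}$. The induction hypothesis for $Y$ and $z$ covers the old history, its extension, and the remaining red points of $I(B_0)$. ∎

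**Lemma 6.** *Along any history, the label of each red point exceeds the label of every later blue point.*

*Proof.* Consider a blue point labelled $q$, crossed while extending $\gamma(z)$ to $c(G_-)$. It is either the cut of a gap $G\preceq z$, or lies in $I(B_1)$ for a band $B_1$ to the left of $G_-$.

In the first case take $Y=G$, and in the second use Lemma 4. We get a $q$-barrier $Y\preceq z$ such that $\nu(Y)$ contains the blue point. In particular $\nu(Y)\ge\nu(z)$, and Lemma 5 applies. ∎

### 2.5. The diagram

Erase the auxiliary red points, and discard circles having no other red or blue point. At every level, the red and blue points divide the circles into the same finite set $D$ of open arcs. Let $\sigma$ be the successor permutation in $C_0$, and $\tau$ the successor permutation in $C_m$.

The right end of an arc $e$ is cut at exactly one step $k$. Before that step it is blue and is followed by $\sigma e$. Afterwards it is red and is followed by $\tau e$. Set $r(e)=x_k$. The same description of left ends gives $r\sigma^{-1}=r\tau^{-1}$.

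Let $a(e)$ be the value of $\alpha$ on the corresponding torus of $T_0$, and $b(e)$ the value of $\omega$ on the corresponding torus of $T_m$. Lemma 4 at level $0$, together with (a), gives $a>r$. Lemma 5 at level $m$, applied to long compact annuli, gives $r>b$. So we have a diagram.

A periodic source or sink contributes only one torus. With (d), this gives (D1).

Crossing a blue point traverses a $\sigma$-link, and crossing a red point traverses a $\tau$-link. By Lemma 6, histories are admissible walks. If $p\gtrdot q$ are middle, then by (c) the history of $z_{pq}$ is a gallery from $p$ to $q$. This is (D3).

If $p$ is maximal and $q$ is middle, that history starts at a dart with $a=p$ and ends with a $\sigma$-link labelled $q$. Its first $\tau$-link, if there were one, would have label strictly between $p$ and $q$. So there is none, and the last link starts at a dart with $a=p$ and $r=q$.

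If $p$ is middle and $q$ is minimal, apply the same argument to the last $\sigma$-link. This proves (D2), and completes the proof of necessity.

## 3. Sufficiency

Assume (C1)–(C3).

### 3.1. A flow associated with the diagram

**Lemma 7.** *We may assume that, for each middle $x\in N$, there are at least two $\kappa$-cycles labelled $x$, all of length $2$. We may also assume that they form a connected graph, in which each dart $d$ with $l(d)=r(d)=x$ joins the cycles of $\sigma^{-1}d$ and $d$.*

*Proof.* By (D2) and (D3), $x$ labels at least one cycle. Given $e,e'$ with $r(e)=r(e')=x$, insert a new dart $g$ after $e$ in its $\sigma$-cycle and after $e'$ in its $\tau$-cycle. Give it the labels $a(e),x,b(e')$.

This preserves (D1)–(D3). In a gallery, it can only replace a link by two links of the same kind and label. Its effect on $\kappa$ is as follows.

- If $e,e'$ lie in distinct cycles of lengths $s,s'$, these merge into one of length $s+s'+1$.
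- If $e'=\kappa^je$ in a cycle of length $s$, where $1\le j\le s$, the cycle splits into cycles of lengths $j$ and $s-j+1$. They are joined by $g$.

First merge all cycles labelled $x$. Split with $j=1$ and merge again, so that the length is at least $3$. Then split repeatedly with $j=2$. Each split preserves the connectivity of the graph. ∎

For each dart $e$, take an oriented quadrilateral with top, bottom, left and right vertices labelled $a(e),b(e),l(e),r(e)$. Glue its upper right side to the upper left side of $\sigma e$. Glue its lower right side to the lower left side of $\tau e$.

This gives a closed oriented surface whose vertices are the cycles of $\sigma,\tau,\kappa$. A $\kappa$-cycle of length $s$ gives a vertex of valence $2s$.

Take a double cover $\Sigma$ branched at the $\kappa$-cycles of length $1$. On a component where their number is odd, also branch at one top or bottom vertex labelled outside $N$. Such a vertex exists by (C1). Let $\iota$ be the deck involution.

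All middle vertices now have valence four. So $\Sigma$ carries a smooth $\iota$-invariant flow $\varphi_t$, running from top to bottom in each quadrilateral. Its zeros are the vertices and its separatrices are the edges.

To construct it, use the linear models $e^{\pm t}\mathrm{Id}$ and $L_t=\operatorname{diag}(e^t,e^{-t})$ at the vertices, and extend equivariantly over edges and faces. Choose the charts so that $\iota$ is $\pm\mathrm{Id}$ in them.

For each cover between a maximal and a minimal element, add to $\Sigma$ two spheres exchanged by $\iota$. Give them north–south flows, with the poles labelled by the two elements. Write $\lambda(c)\in P$ for the label of a zero $c$.

### 3.2. From the flow to a diffeomorphism

In this subsection, $W^u(c)$ and $W^s(c)$ refer to the flow.

**Lemma 8.** *Let $h$ be a diffeomorphism that permutes the zeros, preserves their types, and is $\pm\mathrm{Id}$ in the charts near them. Suppose $h(W^u(c))$ is transverse to $W^s(c')$ for all saddles $c,c'$.*

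*Form a digraph on the zeros, with an arrow $c\to c'$ when $h(W^u(c))\cap W^s(c')\ne\emptyset$. Between saddles, use one arrow for each intersection point.*

*For large $t$, the map $f=\varphi_th\varphi_t$ is stable. Its basic sets correspond to the strongly connected components, ordered by reachability. A basic set is trivial exactly when its component is a single cycle.*

*Proof.* Every zero lies on a cycle $c\to hc\to\cdots\to c$. Choose small discs $Q_c$ about the sinks and sources, and small squares $Q_c$ about the saddles. The sink discs lie in basins of sinks of $f$, and the source discs in basins of sources.

The graph formed by the sinks and unstable separatrices meets the graph formed by the sources and stable separatrices only at the saddles. A point outside the squares is therefore uniformly far from one of these graphs. For large $t$, either its image lies in a sink disc or its preimage lies in a source disc. Hence the complement of all these basins is the maximal invariant set $\Lambda$ in the squares.

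For saddles $c,c'$, the closures of $h(W^u(c))$ and $W^s(c')$ meet in finitely many transverse points. The sets $h\varphi_t(Q_c)$ and $\varphi_{-t}(Q_{c'})$ are arbitrarily thin strips along these curves. So they meet in one rectangle for each arrow $c\to c'$.

On the corresponding part of $Q_c$, we have $f=L_{t-s}\,g\,L_{t-s}$, with $s$ fixed. Here $g=\varphi_sh\varphi_s$ is a fixed local diffeomorphism taking the horizontal axis transversally across the vertical axis.

For large $t$, this maps a thin vertical strip of $Q_c$ onto a thin horizontal strip of $Q_{c'}$. Its derivative strictly preserves and expands the horizontal cone, and the inverse does the same for the vertical cone. By the horseshoe criterion [M, Chapter III], $\Lambda$ is hyperbolic and conjugate to the edge shift of the digraph restricted to the saddles.

The chain recurrent set thus consists of the sinks, the sources and the irreducible components of this shift. This gives Axiom A and the description of the basic sets. All intersections of one-dimensional stable and unstable manifolds lie in $\Lambda$, so they are transverse.

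Each zero is periodic for $f$ and has the same local invariant manifolds as for the flow. If $w\in h(W^u(c))\cap W^s(c')$, then for large $t$ the orbit of $\varphi_{-t}h^{-1}(w)$ goes from the orbit of $c$ to that of $c'$. So reachability implies the Smale relation.

Conversely, let $Z$ be the set of zeros reachable from $c$. It is $h$-invariant. If a flow line goes from $d\in Z$ to $d'$, then $d\to hd'$, so $d'\in Z$. Hence $A=\bigcup_{d\in Z}W^u(d)$ is an attractor of the flow, and $h(A)$ lies in its basin.

For large $t$, a small trapping neighbourhood of $A$ is therefore trapping for $f$. It contains no zero outside $Z$, so there are no further relations. ∎

We use two kinds of embedded arcs in $\Sigma$, transverse to the edges.

1. For each cover of middle elements, draw a shortest gallery through the quadrilaterals and lift it to $\Sigma$. Its $\tau$-links cross unstable separatrices, and its $\sigma$-links cross stable ones.
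2. For each quadrilateral with $l=r\in N$, take two arcs. One crosses the lower left side and then the upper right side. The other crosses the lower right side and then the upper left side.

For each arc, take a thin rectangle around it in which the separatrices are vertical segments. Choose a diffeomorphism $h_i$, supported in this rectangle, that moves points forward along horizontal lines and pushes the first segment across the last.

We can make all crossings transverse. Use a horizontal flow, run for a time given by a bump function of the vertical coordinate, with the finitely many crossing times as regular values.

*Arrows of $h_i$ do not increase labels.* Let $z\in W^u(c)$ and $h_i(z)\in W^s(c')$, and consider the horizontal segment from $z$ to $h_i(z)$.

If no unstable separatrix precedes a stable one on this segment, some point of it lies in $W^u(c)\cap W^s(c')$. Then $\lambda(c)\ge\lambda(c')$. Otherwise, let $u$ be the saddle of the first unstable separatrix and $v$ that of the last stable one. Then
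$$\lambda(c)\ge\lambda(u)\ge\lambda(v)\ge\lambda(c').$$
For arcs of the first kind, the middle inequality is strict by admissibility. So additional arrows between equally labelled saddles occur only for labels in $N$.

List these maps as $h_1,\dots,h_{s-1}$, and put $h_0=\iota$. Apply Lemma 8 on $\Sigma\times\mathbb Z/s$ to the map $(z,i)\mapsto(h_i(z),i+1)$. Let $f_1$ be the first return of the resulting diffeomorphism to $\Sigma\times\{0\}$. It is stable, and $\lambda$ induces an order-preserving map from its basic sets onto $P$. This map has the following properties.

- An element outside $N$ labels exactly one basic set, a periodic orbit of period at most $2$. This follows from (D1), (C2) and the preceding paragraph.
- A middle element of $N$ labels exactly one basic set, which is non-trivial. This follows from Lemma 7 and the arcs of the second kind.
- An extremal element of $N$ labels one or more sink or source orbits, each of period exactly $2$.
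- Every cover of $P$ is the image of a relation. This follows from (D2), (D3) and the added spheres.

Moreover, $f_1^2$ preserves every separatrix of every trivial saddle.

### 3.3. Inserting the non-trivial attractors and repellers

Let $q\in N$ be minimal, and let $w_1,\dots,w_k$ be the sink orbits labelled $q$. By (C1), the saddle basic sets above any $w_j$ are trivial and pairwise incomparable.

The unstable manifold of each such saddle therefore has closed trace in the torus $(W^s(w_j)\setminus w_j)/f_1$. Indeed, its closure could only add unstable manifolds of smaller saddles above $w_j$. These traces are thus finitely many disjoint circles. Each is the quotient of a separatrix orbit and has $\eta=2$.

Perform Smale's DA construction [S; KH, Chapter 17] at $k$ orbits of period $2$ of an orientation-preserving hyperbolic toral automorphism. The resulting map $g$ has one non-trivial attractor $A$ and $k$ source orbits $o_1,\dots,o_k$, and no other basic sets.

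Near each source, $g^2$ is linear and diagonal with positive entries, and the stable manifolds of $A$ are horizontal. A vertical half-axis projects to a circle with $\eta=2$ in $(W^u(o_j)\setminus o_j)/g$. This circle and its nearby parallels are transverse to the stable foliation.

On both tori, $\eta$ has image $2\mathbb Z$. So there is an orientation-preserving diffeomorphism between them that preserves $\eta$ and sends the unstable circles to such parallels. It lifts to a conjugacy
$$W^s(w_j)\setminus w_j\longrightarrow W^u(o_j)\setminus o_j .$$

Delete all the $w_j$ and $o_j$, and glue by these conjugacies. The conjugacy sends the end at $w_j$ to the end away from $o_j$. Topologically, we have removed discs and glued along collars, so the result is a closed oriented surface.

The glued diffeomorphism has the same basic sets as $f_1$, except that $A$ replaces $w_1,\dots,w_k$. In the basin of $A$, the one-dimensional unstable manifolds are transverse to the stable foliation by construction. Elsewhere nothing has changed. So the map is stable, and a basic set lies above $A$ exactly when it lay above some $w_j$.

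Do this for all minimal elements of $N$, and symmetrically for all maximal ones. By (C1), the basins involved are disjoint.

The basic sets now correspond bijectively to $P$, and the non-trivial ones correspond to $N$. The Smale order is contained in the order of $P$ and contains all its covers, so the two orders are equal. This proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1. The size bound

Take a diagram satisfying (D1)–(D3), and fix a shortest gallery for each cover of middle elements. Give the $w$-link at $e$ a *colour* recording:

- $w$ and $r(e)$, together with $a(e)$ if $w=\sigma$ or $b(e)$ if $w=\tau$;
- which galleries use the link and, for each of them, the set of labels of its $\tau$-links up to and including this link.

In addition, give an individual name, as part of its colour, to each link labelled outside $N$ and to the first and last link of each gallery.

The *type* of a dart is the list of colours of its two incoming and two outgoing links. There are $2^{O(n^3)}$ colours and types.

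The multiplicities of the types that occur form a positive integer solution of a linear system: each colour is incoming as often as it is outgoing, and each named colour occurs once.

By [P], a solvable system of $u$ linear equations in $v$ non-negative integer unknowns, with integer data bounded by $M$, has a solution bounded by $v(uM)^{2u+1}$. After shifting the unknowns by $1$, we get a positive solution of total size $2^{2^{O(n^3)}}$.

Take darts with these new multiplicities, and match outgoing with incoming links of the same colour. This gives a diagram satisfying (D2). The names preserve (D1) for middle elements.

For a maximal $p\notin N$, regard each dart with $a=p$ as an arrow from its incoming to its outgoing $\sigma$-colour. This digraph is balanced. It is connected because it has the same arrows as before, up to positive multiplicities. Matching along an Euler circuit gives a single $\sigma$-cycle. Treat minimal elements independently, using $\tau$. Thus (D1) holds.

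Finally, fix one of the galleries, and consider the new links whose colours mention it. The types define a successor bijection from those that are not last to those that are not first. Starting at the unique first link, we must therefore reach the unique last link. The recorded sets of labels show that this walk is admissible. So (D3) holds, proving (1).

### 4.2. Hardness

We start from a standard reduction to 1-in-3 satisfiability (cf. [Sc]). A clause $x\vee y\vee z$ holds if and only if there are values of four new variables for which each of the triples
$$(\neg x,u_1,u_2),\qquad(u_2,y,u_3),\qquad(u_3,u_4,\neg z)$$
has exactly one true entry.

Introduce one more variable $\varepsilon_0$ to represent "true". Then 3-SAT reduces, with linear growth, to solving a system
$$\varepsilon_0\pm\varepsilon_i\pm\varepsilon_j\pm\varepsilon_k=0,\qquad \varepsilon_0,\varepsilon_1,\ldots\in\{\pm1\},\tag{2}$$
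with four distinct variables in each equation.

*The poset.* For each equation, take an oriented 4-cycle with vertices alternately black and white.

For a variable occurring $d$ times, quadrangulate the oriented sphere by the bipartite graph $K_{2,d+2}$. Replace $d$ of its faces by annuli of four squares each, leaving $d$ holes, and colour the vertices properly in black and white. Attach the boundaries of the holes to the cycles of the corresponding equations. Preserve colours, and preserve or reverse orientation according to the sign of the variable.

The resulting square complex has linear size, and its 1-skeleton is a simple bipartite graph. Each edge of an equation cycle lies in four squares. Every other edge lies in two squares belonging to the same variable.

An orientation of the squares with total boundary zero must therefore be coherent on the surface of each variable. Hence **such an orientation exists if and only if (2) is solvable.**

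Let $P$ have the black vertices as maximal elements and the white vertices as minimal elements. For each square, add a middle element below its black corners and above its white corners. For each edge of an equation cycle, add a *spare* middle element between its endpoints. No two middle elements are comparable.

*A diagram gives a solution.* Suppose a diagram satisfies (D2), and satisfies (D1) for every square. Each square $s$ is then the value of $r$ on exactly two darts $e,e'$. They have different values of $a$ and different values of $b$, so the pairs $(a,b)$ are opposite edges of $s$.

The darts with $l=s$ are $\sigma e=\tau e'$ and $\sigma e'=\tau e$. They lie over the other two edges. Orient $s$ so that the first two edges run from black to white.

Count the darts over a given edge first by $r$ and then by $l$. A spare element contributes equally to both counts. So equally many squares traverse the edge in each direction, and the total boundary is zero.

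*A solution gives a diagram with $N=\emptyset$.* At each edge, pair the squares traversing it from black to white with those traversing it from white to black. Each pair is a dart, with $r$ the first square and $l$ the second.

Let $\sigma e$ be the dart with $l=r(e)$ over the other edge of $r(e)$ at $a(e)$. Define $\tau$ likewise at $b(e)$. Each square then labels one $\kappa$-cycle of length $2$.

Each vertex outside the equation cycles labels one cycle. A vertex $v$ of an equation cycle labels one or two cycles, each passing over both equation edges at $v$.

Assign to $v$ the spare element $y$ of the equation edge leaving $v$, and let $e,e'$ be the two darts over that edge. To *subdivide* $e$, replace it by darts $e_1,e_2$ with $r(e_1)=l(e_2)=y$. The dart $e_1$ inherits the incoming links of $e$, and $e_2$ inherits the outgoing links.

- If $v$ labels one cycle, subdivide $e$ and put $\sigma e_1=\tau e_1=e_2$.
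- If $v$ is black and labels two cycles, subdivide both darts and put
$$\tau e_1=e_2,\qquad\tau e_1'=e_2',\qquad\sigma e_1=e_2',\qquad\sigma e_1'=e_2 .$$
- If $v$ is white and labels two cycles, do the same with $\sigma$ and $\tau$ exchanged.

Now $v$ labels one cycle, and the number of cycles at every other vertex is unchanged. The element $y$ labels one cycle, of length $1$ or $2$. After treating every $v$, we have (D1) and (D2), and (D3) is vacuous.

*Conclusion.* By Theorem A, (2) is solvable exactly when $P$ has a Morse–Smale realisation. Any such realisation is gradient-like, since no two saddles are comparable.

Both problems are in NP, because for $N=\emptyset$ diagrams and shortest galleries have size at most $2n$. Under the exponential time hypothesis, 3-SAT has no algorithm subexponential in the number of clauses [IPZ]. Our reduction is linear, so (3) follows.

For (2), enlarge $P$ by adding above each minimal element a new maximal element comparable only with it. In any realisation, (C2) forces all minimal elements into $N$, and (C1) then excludes all other elements from $N$. For this $N$, conditions (C1) and (C2) hold. By the two implications above, (C3) holds exactly when the system is solvable. ∎

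## 5. Proof of Theorem C

We use Brown's theorem [Br, Theorem 1.3]. A mixing hyperbolic attractor in a connected 3-manifold is one of the following: a set of dimension at most $1$, a 2-torus, an expanding attractor with $\dim E^u=2$, or the whole manifold.

Suppose the poset is realised. Let $A_0$ be a mixing component of $A$, and let $U$ be its basin for the appropriate iterate. Both sets are connected.

The set $U\setminus A_0$ is partitioned into three non-empty open sets by the basins of the repellers $R,R_1,R_2$. With coefficients in $\mathbb Z/2$, duality and the exact sequence of the pair give a surjection
$$\check H^2(A_0)\cong H_1(U,U\setminus A_0)\longrightarrow\widetilde H_0(U\setminus A_0).$$
So $\check H^2(A_0)$ has rank at least $2$.

This excludes the first two cases of Brown's theorem. The last is excluded because $A$ is not isolated in the order. Hence $\dim E^s(A)=1$.

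The same argument for the inverse map gives $\dim E^u(R)=1$. Since $R>A$, a one-dimensional unstable manifold meets a one-dimensional stable manifold. In dimension three this contradicts strong transversality. ∎
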